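\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ad}{\operatorname{ad}}

\title[Quasi-invariance on semi-infinite Lie groups]
{A short proof of heat kernel quasi-invariance on semi-infinite Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melcher's quasi-invariance theorem for heat kernel
measure on semi-infinite Lie groups, with the same $L^p$ bounds on the
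Radon--Nikodym derivatives, and of her logarithmic Sobolev inequality. The key
observation is that all brackets of length at least three factor through one
projection of finite rank. Thus, whatever the step of the group, the only
infinite dimensional stochastic integral required is a L\'evy area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the Cameron--Martin theorem established by Melcher \cite{M09} for
heat kernel measure on semi-infinite Lie groups. The hypotheses and constants
are unchanged, and her logarithmic Sobolev inequality comes out of the same
computation.

The setting, made precise in Sections \ref{s.semi} and \ref{s.BM}, is a
nilpotent Banach Lie algebra $\g=W\oplus\vv$, where $(W,H,\mu)$ is an abstract
Wiener space and the bracket takes values in the finite dimensional space
$\vv$. The associated group $G$ carries a Brownian motion $g_t$, with law
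$\nu_t$. The theorem says that translating $\nu_t$ on either side by an element
$h$ of the subgroup $G_{CM}=H\oplus\vv$ gives a measure $Z_h\,d\nu_t$ with
\[
\|Z_h\|_{L^p(\nu_t)}\le
\exp\left(\frac{p-1}{2}\,\frac{K}{e^{Kt}-1}\,d_{CM}^2(\e,h)\right),
\qquad 1\le p<\infty,
\]
where $K$ is the curvature constant (\ref{e.K}).

Much of the work in \cite{M09} goes into constructing and approximating $g_t$.
This process is a sum of iterated Stratonovich integrals of brackets of an
infinite dimensional Brownian motion. These are handled there by developing
multiple It\^o integrals of every order, and by inductive Hilbert--Schmidt
estimates for the iterated brackets and all their partial traces. Our main
point is that this analysis can be replaced by one use of the Jacobi identity.
In Section \ref{s.long}, we show that brackets of length at least three depend
on only finitely many coordinates. Consequently the terms of order at least
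three are \emph{identical} for $g_t$ and for its finite dimensional
approximations. Their convergence, in Section \ref{s.BM}, is then that of a
Gaussian series and of one orthogonal series in $\vv$.

The remaining steps are proved directly. In Section \ref{s.curv}, the constant
$K$ is obtained by completing a square, with no use of the Ricci tensor. In
Section \ref{s.heat}, one differential inequality bounds entropy from both
sides. The lower bound gives quasi-invariance (Theorem \ref{t.quasi}), and the
upper bound gives the logarithmic Sobolev inequality (Theorem \ref{t.logsob}).
We need neither the comparison of topologies on $G_{CM}$ made in \cite{M09}
nor the theorem of Driver and Gordina \cite{DG09} invoked there, which rests on
heat semigroups on differential forms. Apart from basic stochastic calculus, we
quote only the classical facts stated in Section \ref{s.prelim}.

The algebraic lemma is the Lie algebra form of P.~Hall's theorem \cite{Hall}
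that a group with finite commutator subgroup has second center of finite index;
we have not seen it used in this subject. The semigroup arguments of Section
\ref{s.heat} are known, and are written out to make the proof complete. The
entropy bounds follow the method of Bakry, \'Emery and Ledoux; see \cite{BE}
and \cite[Section 5.5]{BGL}. The passage from there to Wang's Harnack
inequality \cite{Wang} follows \cite{ATW,BB}, and the passage from Harnack
inequalities to quasi-invariance follows \cite{DG09}; see also \cite{Gordina}.
This route was taken by Baudoin, Gordina and Melcher \cite{BGM} for subelliptic
heat kernels on the step two groups of \cite{DG08}. Melcher \cite{M21} has
since treated a general class of nilpotent groups by means of iterated
integrals. Our reduction uses $\dim\vv<\infty$, and we make no claim about that
class.

\section{Preliminaries}
\label{s.prelim}

\subsection{Abstract Wiener spaces}

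Let $(W,H,\mu)$ be a real abstract Wiener space. Write $H_*$ for the set of
$h\in H$ such that $\langle\cdot,h\rangle$ extends continuously to $W$. It is
dense in $H$, and every element of $W^*$ is such an extension. We use two
standard Gaussian facts; see \cite[Sections 2.8 and 3.5]{Bog} for the first and
\cite[Chapter 5]{Janson} for the second.

\begin{thm}
\label{t.gauss}
Let $1\le p<\infty$.
\begin{enumerate}
\item If $X$ has law $\mu$ and $\{e_i\}\subset H_*$ is an orthonormal basis of
$H$, then $\E\|X\|_W^p<\infty$ and
$\E\|X-\sum_{i\le n}\langle X,e_i\rangle e_i\|_W^p\to0$.
\item The $L^p$ and $L^2$ norms are equivalent on each Wiener chaos.
\end{enumerate}
\end{thm}

\subsection{Finite dimensional nilpotent groups}
\label{s.finite}

Let $\mathfrak{n}$ be a nilpotent Lie algebra of step at most $r$, with an
orthonormal basis $e_1,\dots,e_n$. The Baker--Campbell--Hausdorff product,
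which is polynomial, makes $\mathfrak n$ a group $N$ with identity $\e=0$ and
inverse $x^{-1}=-x$. For $v\in\mathfrak n$, put
\[
\tilde vf(x)=\frac{d}{ds}\Big|_{0}f(x\cdot sv),\qquad
\nabla f=\sum_i(\tilde e_if)e_i,\qquad \Delta=\sum_i\tilde e_i^2.
\]
Given a standard Brownian motion $b=\sum_i b^ie_i$ on $\mathfrak n$, Brownian
motion on $N$ is the solution of the Stratonovich equation
$\delta\xi_t=\sum_i\tilde e_i(\xi_t)\,\delta b^i_t$ with $\xi_0=\e$. It is
given by the Chen--Strichartz formula \cite{Str,BenArous,Castell}:
\begin{equation}
\label{e.CS}
\xi_t=b_t+\frac12\int_0^t[b_s,db_s]+J_t(b),
\end{equation}
where
\[
J_t(b)=\sum_{k=3}^r\sum_{\sigma\in\mathcal S_k}c_k^\sigma
\int_{0<s_1<\dots<s_k<t}
[\cdots[\delta b_{s_{\sigma(1)}},\delta b_{s_{\sigma(2)}}],\cdots,
\delta b_{s_{\sigma(k)}}]
\]
and $c_k^\sigma=(-1)^j\big/k^2\binom{k-1}{j}$ if the permutation $\sigma$ has
$j$ descents. In particular, all moments of $\xi_t$ are finite and locally
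bounded in $t$.

Let $\mathcal P$ be the space of smooth functions on $N$ which, together with
each of their derivatives, grow at most polynomially. Let $\mathcal P_+$
consist of those with positive infimum. Differentiation under the expectation
shows that the semigroup $P_tf(x)=\E f(x\xi_t)$ preserves both classes, with
bounds locally uniform in $t$. It\^o's formula and the semigroup property give
$\partial_tP_tf=\frac12P_t\Delta f=\frac12\Delta P_tf$ for $f\in\mathcal P$.
Likewise,
\begin{equation}
\label{e.dynkin}
\frac{d}{ds}P_sF_s=P_s(DF_s),\qquad D:=\partial_s+\tfrac12\Delta,
\end{equation}
whenever $F$ is smooth on $[0,t]\times N$ and it and its derivatives grow at
most polynomially, uniformly in $s$.

\begin{lem}
\label{l.inv}
The random variables $\xi_t$ and $\xi_t^{-1}$ have the same law.
\end{lem}

\begin{proof}
For $f\in\mathcal P$, the function $F(x,y)=f(xy^{-1})$ satisfies
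$F(x\cdot v,y)=F(x,y\cdot(-v))$, so $\Delta_xF=\Delta_yF$. If $\xi'$ is an
independent copy of $\xi$, then $\E F(\xi_s,\xi'_{t-s})$ therefore has zero
derivative in $s$. Compare $s=0$ with $s=t$.
\end{proof}

\section{Semi-infinite Lie algebras and groups}
\label{s.semi}

Fix an abstract Wiener space $(W,H,\mu)$ and a finite dimensional inner product
space $\vv$. With the standard Gaussian measure on $\vv$, the Banach space
$\g=W\oplus\vv$ is again an abstract Wiener space. Its Cameron--Martin space is
the orthogonal sum $\g_{CM}=H\oplus\vv$, whose norm we denote by $|\cdot|$.

\begin{defn}[\cite{M09}]
We call $\g$ a \emph{semi-infinite Lie algebra} when it is equipped with a
continuous Lie bracket such that $[\g,\g]\subset\vv$.
\end{defn}

As in \cite{M09}, we assume that $\g$ is nilpotent, of step $r$. The
Baker--Campbell--Hausdorff product then turns $\g$ and $\g_{CM}$ into
topological groups $G$ and $G_{CM}$. Left and right multiplication by $h$ are
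denoted by $L_h$ and $R_h$.

\subsection{Brackets of length at least three}
\label{s.long}

\begin{lem}
\label{l.hall}
There is a closed subspace $\mathfrak b\subset W$ of finite codimension such
that
\[
[\mathfrak b,\vv]=0\qquad\text{and}\qquad[[\mathfrak b,\g],\g]=0.
\]
\end{lem}

\begin{proof}
The space $\mathfrak a=\{w\in W:[w,\vv]=0\}$ is defined by finitely many
continuous linear equations. Hence $\g=\mathfrak a\oplus E$ with
$\dim E<\infty$, and $\mathfrak b=\{w\in\mathfrak a:[w,E]=0\}$ is also defined
by finitely many such equations. Now
$[\mathfrak b,\g]=[\mathfrak b,\mathfrak a]\subset[\mathfrak a,\mathfrak a]$.
This last space is central: for $w,x\in\mathfrak a$ and $y\in\g$,
\[
[[w,x],y]=[w,[x,y]]-[x,[w,y]]\in[\mathfrak a,\vv]=0. \qedhere
\]
\end{proof}

\begin{notation}
The functionals defining $\mathfrak b$ are represented by finitely many vectors
of $H_*$. Let $e_1,\dots,e_m$ be an orthonormal basis for the span of these
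vectors and $\vv$. Extend it by the Gram--Schmidt process to an orthonormal
basis $\{e_i\}\subset H_*\oplus\vv$ of $\g_{CM}$. For $n\ge m$ and $x\in\g$,
set
\[
\pi_nx=\sum_{i\le n}\langle x,e_i\rangle e_i.
\]
The range of $\pi_n$ contains $\vv$, so it is a subalgebra. The corresponding
subgroup $G_n\subset G_{CM}$ is a group of the kind considered in Section
\ref{s.finite}.
\end{notation}

By Lemma \ref{l.hall}, a bracket $[\cdots[x_1,x_2],\cdots,x_k]$ with $k\ge3$
vanishes as soon as some $x_i$ lies in $\mathfrak b$: use the second identity
if $i\le2$ and the first if $i\ge3$. Since
$x-\pi_mx\in\ker\pi_m=\mathfrak b$, it follows that
\begin{equation}
\label{e.factor}
[\cdots[x_1,x_2],\cdots,x_k]=[\cdots[\pi_mx_1,\pi_mx_2],\cdots,\pi_mx_k]
\end{equation}
for all $k\ge3$ and $x_1,\dots,x_k\in\g$.

\subsection{Length and distance}

For a $C^1$ path $\gamma:[0,1]\to G_{CM}$, let
$v_\gamma=L_{\gamma^{-1}*}\gamma'$. The length of $\gamma$ is
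$\int_0^1|v_\gamma|\,ds$, and its energy is
$\mathcal E(\gamma)=\int_0^1|v_\gamma|^2\,ds$. The distance $d_{CM}(x,y)$ is the
infimum of the lengths of paths from $x$ to $y$. It is symmetric and left
invariant, so $d_{CM}(\e,h^{-1})=d_{CM}(\e,h)$.

\begin{lem}
\label{l.path}
If $h\in G_{CM}$ and $\rho>d_{CM}(\e,h)$, there is a $C^1$ path $\gamma$ from
$\e$ to $h$ such that $\mathcal E(\pi_n\gamma)\le\rho^2$ for all large $n$.
\end{lem}

\begin{proof}
Choose a path $\gamma$ from $\e$ to $h$ of length $\ell$, and
$\varepsilon>0$, with $\ell+\varepsilon<\rho$. Taking
$(\ell+\varepsilon)^{-1}\int_0^s(|v_\gamma|+\varepsilon)$ as the new parameter,
we may assume that $|v_\gamma|\le\ell+\varepsilon$. Since $v_\gamma$ is a fixed
finite linear combination of the vectors $\ad_\gamma^k\gamma'$, we have
$v_{\pi_n\gamma}\to v_\gamma$ pointwise and boundedly. Thus
$\mathcal E(\pi_n\gamma)\to\mathcal E(\gamma)<\rho^2$.
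\end{proof}

\subsection{Curvature}
\label{s.curv}

If $X$ and $Y$ are independent standard Gaussian vectors in $\g$, continuity of
the bracket gives
\[
\sum_{i,j\le n}|[e_i,e_j]|^2=\E|[\pi_nX,\pi_nY]|^2
\le C\left(\E\|\pi_nX\|_\g^2\right)^2.
\]
The right side is bounded in $n$ by Theorem \ref{t.gauss}, so
\begin{equation}
\label{e.HS}
\sum_{i,j}|[e_i,e_j]|^2<\infty.
\end{equation}
By the Cauchy--Schwarz inequality, the constant of \cite{M09},
\begin{equation}
\label{e.K}
K:=-\frac12\sup_{v\in\g_{CM},\,|v|=1}\ \sum_i|[e_i,v]|^2,
\end{equation}
is therefore finite. It enters the proof through the following form of
Bochner's inequality.

\begin{lem}
\label{l.bochner}
Every smooth function $\phi$ on $G_n$ satisfies
\[
\tfrac12\Delta|\nabla\phi|^2-\langle\nabla\phi,\nabla\Delta\phi\rangle
\ge K|\nabla\phi|^2.
\]
\end{lem}

\begin{proof}
Fix $x\in G_n$ and the vector $v=\nabla\phi(x)$. Define $n\times n$ matrices by
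$M_{ij}=\tilde e_i\tilde e_j\phi(x)$ and $Q_{ij}=\langle[e_i,v],e_j\rangle$.
Then
\[
\Delta\tilde v-\tilde v\Delta
=\sum_i\big(\tilde e_i[\tilde e_i,\tilde v]+[\tilde e_i,\tilde v]\tilde e_i\big)
=\sum_{i,j}(Q_{ij}+Q_{ji})\,\tilde e_i\tilde e_j.
\]
By the product rule, the left side of the asserted inequality at $x$ is
$\|M\|^2+(\Delta\tilde v-\tilde v\Delta)\phi(x)$, where matrices carry the
Hilbert--Schmidt norm. This equals
\[
\|M\|^2+\langle M,Q+Q^T\rangle\ge-\tfrac14\|Q+Q^T\|^2
=-\tfrac12\|Q\|^2-\tfrac12\operatorname{tr}(Q^2).
\]
The trace vanishes because $Q^T=-\ad_v$ is nilpotent, and
$-\frac12\|Q\|^2\ge K|v|^2$ by (\ref{e.K}).
\end{proof}

\section{Brownian motion}
\label{s.BM}

Let $B$ be standard Brownian motion on $\g$, so that the
$B^i=\langle B,e_i\rangle$ are independent real Brownian motions. Brownian
motion on $G$ is defined by putting $b=B$ in (\ref{e.CS}). By
(\ref{e.factor}), the last term is just $J_t(\pi_mB)$, a sum of ordinary finite
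dimensional integrals. The middle term is the L\'evy area
\[
A_t=\lim_{n\to\infty}A^n_t,\qquad
A^n_t:=\frac12\sum_{i,j\le n}[e_i,e_j]\int_0^tB^i_s\,dB^j_s.
\]
The scalar integrals here are orthogonal in $L^2$, each with squared norm
$t^2/2$, and lie in the second chaos. So the limit exists in $L^2$ by
(\ref{e.HS}), and then in every $L^p$, $p<\infty$, by Theorem \ref{t.gauss}.

\begin{defn}
\emph{Brownian motion} on $G$ is $g_t=B_t+A_t+J_t(\pi_mB)$. Its law $\nu_t$ is
the \emph{heat kernel measure}.
\end{defn}

\begin{remark}
This is the process of \cite[Definition 4.6]{M09}. There, each Stratonovich
integral is rewritten as a sum of It\^o integrals with traces
$\sum_je_j\otimes e_j$ inserted, and each It\^o integral is the $L^2$ limit of
those driven by $\pi_nB$. In order two, the trace is zero and the limit is
$A_t$. In higher orders, (\ref{e.factor}) shows that the traces stop at $j=m$
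and that the integrals do not depend on $n\ge m$. What remains is the usual
It\^o expansion of $J_t(\pi_mB)$. Our choice of basis is harmless, since traces
of finite rank forms and multiple Wiener integrals of square integrable kernels
do not depend on a basis.
\end{remark}

\begin{prop}[Finite dimensional approximations]
\label{p.approx}
Let $g^n$ be the Brownian motion on $G_n$ driven by $\pi_nB$. Then
$\E\|g_t-g_t^n\|_\g^p\to0$ for all $t>0$ and $1\le p<\infty$.
\end{prop}

\begin{proof}
By (\ref{e.factor}), $J_t(\pi_nB)=J_t(\pi_mB)$. Hence (\ref{e.CS}) gives
\[
g_t-g^n_t=(B_t-\pi_nB_t)+(A_t-A^n_t),
\]
and both terms tend to zero in $L^p$, the first by Theorem \ref{t.gauss}.
\end{proof}

\section{Heat kernel measure}
\label{s.heat}

Fix $t>0$. Let $c(s)=s/(e^s-1)$, with $c(0)=1$, and put
\[
\tau:=\int_0^te^{Ks}\,ds=\frac{t}{c(Kt)}.
\]
Both theorems follow from the next estimate, in which $P_t$ and $\mathcal P_+$
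refer to the group $G_n$.

\begin{prop}
\label{p.entropy}
For all $f\in\mathcal P_+$,
\[
\frac\tau2\,\frac{|\nabla P_tf|^2}{P_tf}
\le P_t(f\ln f)-(P_tf)\ln P_tf
\le\frac{e^{-Kt}\tau}2\,P_t\left(\frac{|\nabla f|^2}{f}\right).
\]
\end{prop}

\begin{proof}
For $0\le s\le t$, let $u=P_{t-s}f$ and $\phi=\ln u$. Since $Du=0$, we have
\[
\partial_s\phi=-\tfrac12\Delta\phi-\tfrac12|\nabla\phi|^2
\qquad\text{and}\qquad
D(uF)=u\big(DF+\langle\nabla\phi,\nabla F\rangle\big)
\]
for any smooth $F$. Taking $F=\phi$ gives $D(u\phi)=\frac12u|\nabla\phi|^2$.
For $F=|\nabla\phi|^2$, the first identity gives
$\partial_sF=-\langle\nabla\phi,\nabla\Delta\phi\rangle
-\langle\nabla\phi,\nabla F\rangle$. So by Lemma \ref{l.bochner},
\[
D(u|\nabla\phi|^2)
=u\left(\tfrac12\Delta|\nabla\phi|^2
-\langle\nabla\phi,\nabla\Delta\phi\rangle\right)\ge Ku|\nabla\phi|^2.
\]
Since $u\ge\inf f>0$, we may apply (\ref{e.dynkin}) to both $u\phi$ and
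$u|\nabla\phi|^2$. With $I(s)=P_s(u|\nabla\phi|^2)$, this yields
\[
P_t(f\ln f)-(P_tf)\ln P_tf=\frac12\int_0^tI(s)\,ds
\qquad\text{and}\qquad I'\ge KI.
\]
Thus $e^{Ks}I(0)\le I(s)\le e^{K(s-t)}I(t)$, and integrating in $s$ finishes
the proof.
\end{proof}

\subsection{Quasi-invariance and Radon--Nikodym derivative estimates}

Integrating the lower bound along a path gives Wang's inequality.

\begin{cor}
\label{c.wang}
Let $p,q\in(1,\infty)$ be conjugate exponents, and let
$\gamma:[0,1]\to G_n$ be a $C^1$ path starting at $\e$. For every bounded
continuous $f\ge0$ on $G_n$,
\[
\E f(\gamma(1)\,g^n_t)\le
\exp\left(\frac{p-1}{2\tau}\,\mathcal E(\gamma)\right)
\big(\E f^q(g^n_t)\big)^{1/q}.
\]
\end{cor}

\begin{proof}
By mollifying, adding a small constant, and using bounded convergence, we may
assume that $f\in\mathcal P_+$. Let $\Phi(a,x)=a^{-1}\ln P_t(f^a)(x)$ for
$1\le a\le q$. Proposition \ref{p.entropy}, applied to $f^a$, gives
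\[
\partial_a\Phi
=\frac{P_t(f^a\ln f^a)-(P_tf^a)\ln P_tf^a}{a^2P_tf^a}
\ge\frac\tau2|\nabla\Phi|^2.
\]
Therefore
\[
\frac d{ds}\Phi\big(q-(q-1)s,\gamma(s)\big)
\le-\frac{(q-1)\tau}2|\nabla\Phi|^2+|\nabla\Phi|\,|v_\gamma|
\le\frac{|v_\gamma|^2}{2(q-1)\tau}.
\]
Integrate over $[0,1]$, use $1/(q-1)=p-1$, and exponentiate.
\end{proof}

\begin{thm}[{\cite[Theorem 5.3]{M09}}]
\label{t.quasi}
Let $h\in G_{CM}$ and $t>0$. The measures $\nu_t\circ L_h^{-1}$ and
$\nu_t\circ R_h^{-1}$ have densities $Z^l_h$ and $Z^r_h$ with respect to
$\nu_t$. For $*\in\{l,r\}$ and every $p\in[1,\infty)$,
\[
\|Z_h^*\|_{L^p(\nu_t)}\le
\exp\left(\frac{c(Kt)(p-1)}{2t}\,d_{CM}^2(\e,h)\right).
\]
\end{thm}

\begin{proof}
A probability density has $L^1$ norm one, so it suffices to treat $p>1$. Let
$q$ be the conjugate exponent, let $\rho>d_{CM}(\e,h)$, and take $\gamma$ from
Lemma \ref{l.path}. For bounded continuous $f$ on $G$ and large $n$, Corollary
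\ref{c.wang}, applied to $|f|$ and $\pi_n\gamma$, gives
\[
\E|f(\pi_nh\cdot g^n_t)|\le
e^{(p-1)\rho^2/2\tau}\big(\E|f(g^n_t)|^q\big)^{1/q}.
\]
By Proposition \ref{p.approx} and continuity of the product, $g_t^n\to g_t$ and
$\pi_nh\cdot g_t^n\to hg_t$ in probability. Letting $n\to\infty$ and then
$\rho\downarrow d_{CM}(\e,h)$, we obtain
\[
\left|\int_Gf(hx)\,d\nu_t(x)\right|\le C\|f\|_{L^q(\nu_t)},
\]
where $C$ is the bound in the statement. By $L^q$--$L^p$ duality, there is a
function $Z$ with $\|Z\|_{L^p(\nu_t)}\le C$ such that
$\int f(hx)\,d\nu_t(x)=\int fZ\,d\nu_t$ for all bounded continuous $f$. Such
functions determine finite signed Borel measures on $G$, so
$\nu_t\circ L_h^{-1}=Z\,d\nu_t$.

By Lemma \ref{l.inv} and Proposition \ref{p.approx}, inversion preserves
$\nu_t$. Since $xh=(h^{-1}x^{-1})^{-1}$, the measure $\nu_t\circ R_h^{-1}$ has
density $Z^r_h(x)=Z^l_{h^{-1}}(x^{-1})$. This satisfies the same bound, because
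$d_{CM}(\e,h^{-1})=d_{CM}(\e,h)$.
\end{proof}

\subsection{Logarithmic Sobolev inequality}

A \emph{cylinder polynomial} on $G$ is a polynomial $f$ in finitely many
continuous linear functionals. Its gradient $\nabla f(x)\in\g_{CM}$ is defined
by $\langle\nabla f(x),v\rangle=\frac d{ds}\big|_0f(x\cdot sv)$ for
$v\in\g_{CM}$. The product on $G$ is a continuous polynomial, so $f$ and
$\nabla f$ are continuous on $G$ and have polynomial growth.

\begin{thm}[{\cite[Theorem 5.7]{M09}}]
\label{t.logsob}
For every cylinder polynomial $f$ and $t>0$,
\[
\int_Gf^2\ln f^2\,d\nu_t
-\left(\int_Gf^2\,d\nu_t\right)\ln\int_Gf^2\,d\nu_t
\le2\,\frac{1-e^{-Kt}}{K}\int_G|\nabla f|^2\,d\nu_t,
\]
where the fraction is read as $t$ if $K=0$.
\end{thm}

\begin{proof}
The restriction of $f$ to $G_n$ has gradient $\pi_n\nabla f$. Apply the upper
bound of Proposition \ref{p.entropy} to $f^2+\varepsilon$ at the point $\e$,
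and let $\varepsilon\downarrow0$. Since $e^{-Kt}\tau=(1-e^{-Kt})/K$, this gives
the stated inequality with the law of $g^n_t$ in place of $\nu_t$. All the
integrands are continuous and of polynomial growth, so Proposition
\ref{p.approx} allows us to let $n\to\infty$.
\end{proof}

\end{document}
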